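# De Vries duality without compactness: regular spaces, locales and biframes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimov, Ivanova-Dimova and Tholen proved that locally compact Hausdorff spaces are dual to complete local contact algebras, with equivalence classes of Boolean homomorphisms as morphisms. We remove local compactness. Replacing the ideal of bounded elements by a Gabriel filter of ideals gives the same duality for all regular Hausdorff spaces and all regular locales. Dropping the symmetry of contact extends it to all regular biframes. We describe the equivalence classes, and show that regularity is necessary and that the filter cannot be replaced by finitely many relations. Over ZF, the representation by Boolean homomorphisms is equivalent to Sikorski's extension theorem, already in the compact case.

## 1. Known and new results

### 1.1 Previous work

De Vries [18] described a compact Hausdorff space $X$ by its complete Boolean algebra $\mathrm{RO}(X)$ of regular open sets, with the relation $a\ll c\iff\overline a\subseteq c$. Building on Roeper [16], Dimov [9] extended this to a duality between locally compact Hausdorff spaces and a category $\mathbf{CLCA}$ of complete local contact algebras. Its morphisms need not be Boolean, and they are not composed as functions.

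Dimov, Ivanova-Dimova and Tholen [11, Theorems 3.18 and 4.7] proved
$$\mathbf{LKHaus}^{\rm op}\ \simeq\ \mathbf{DBoo}/{\backsim}\ \cong\ \mathbf{CLCA},\tag{$*$}$$
where $\mathbf{DBoo}$ has the same objects, but its morphisms are Boolean homomorphisms with ordinary composition.

To my knowledge, the furthest previous extensions are the following.

- Bezhanishvili, Morandi and Olberding [7] reach Tychonoff spaces. They use the embedding $\mathrm{RO}(\beta X)\to\mathcal P(X)$, so their objects include both a compactification and the set of points. Another version is proved in [10], where a version with Boolean homomorphisms is also announced.
- Point-free and non-symmetric versions are known for compact regular frames [5], stably compact spaces [6] and compact ordered spaces [12].
- Arbitrary $T_0$ spaces have dualities of a different kind, through interior algebras [8] or strictly zero-dimensional biframes [13]. These do not restrict to $(*)$.

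We extend both parts of $(*)$, assuming no compactness, complete regularity, existence of points or symmetry. In particular, we cover regular spaces that have no Hausdorff compactification.

### 1.2 The algebras

Write $a^*$ for the complement in a Boolean algebra $A$. In this paper a *subordination* is a relation $\ll$, contained in $\le$, that is a bounded sublattice of $A\times A$ and satisfies
$$a'\le a\ll c\le c'\ \Rightarrow\ a'\ll c'.$$
It is *symmetric* if $a\ll c$ implies $c^*\ll a^*$. Boolean algebras with a symmetric subordination are exactly the contact algebras of [11].

Put ${\ll_+}={\ll}$, and let $a\ll_-c$ mean $c^*\ll a^*$. Let $\ll_0$ be the least subordination containing both. Explicitly, $a\ll_0c$ if and only if $a$ is below a finite join of elements $a_+\wedge a_-$ for which there are $c_\pm$ with $a_\pm\ll_\pm c_\pm$ and $c_+\wedge c_-\le c$. In the symmetric case the three relations coincide.

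For an ideal $I$ and $s\in\{+,-,0\}$, define the ideals
$$r_sI=\{a: a\ll_s c\text{ for some }c\in I\},\qquad r_sc=r_s({\downarrow}c),\qquad (I:a)=\{d: a\wedge d\in I\}.$$
A *Gabriel filter* [17] is a filter $\mathcal F$ in the lattice of ideals such that $J\in\mathcal F$ whenever there is $I\in\mathcal F$ with $(J:d)\in\mathcal F$ for all $d\in I$.

**Definition.** A *Gabriel algebra* is a complete Boolean algebra $A$ with a subordination $\ll$ and a Gabriel filter $\mathcal F$ such that:

- **(R0)** $\sup I=1$ for every $I\in\mathcal F$;
- **(R1)** $I\in\mathcal F$ implies $r_0I\in\mathcal F$;
- **(R2)** $a\ll_\pm c$ implies $(r_\pm r_\pm c:a)\in\mathcal F$;
- **(R3)** $a\ll c$ if and only if $r_-(a^*)+r_+c\in\mathcal F$;
- **(R4)** if $c\ne0$, then $a\ll_0c$ for some $a\neq0$.

Here $+$ is the sum of ideals. In the symmetric case these axioms reduce to three direct analogues of the axioms of a local contact algebra (Lemma 6.1). The basic example is $\mathrm{RO}(X)$ for a regular space $X$, with de Vries' relation and the filter of ideals that cover $X$.

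A *morphism* $\varphi:A\to A'$ is a Boolean homomorphism that preserves $\ll$ and satisfies ${\downarrow}\varphi[I]\in\mathcal F'$ for all $I\in\mathcal F$. With ordinary composition this gives a category $\mathbf{GA}$. For any map $\alpha:A\to A'$ put
$$\check\alpha(c)=\sup\{\alpha(a):a\ll_0c\},$$
and write $\varphi\backsim\psi$ if $\check\varphi=\check\psi$.

### 1.3 The results

Regular biframes are recalled in Section 2. They include all regular frames.

**Theorem A.**

1. There is a functor $\Omega$ from $\mathbf{GA}$ to the category $\mathbf{RegBiFrm}$ of regular biframes that induces an equivalence $\mathbf{GA}/{\backsim}\simeq\mathbf{RegBiFrm}$. Every Gabriel algebra is isomorphic in $\mathbf{GA}$ to the algebra of regular elements of a regular biframe, which is unique up to isomorphism.
2. The assignment $\varphi\mapsto\check\varphi$ is an isomorphism from $\mathbf{GA}/{\backsim}$ onto the category with the same objects, with composition $\beta\diamond\alpha=(\beta\alpha)\check{\ }$, whose morphisms are the maps satisfying:
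   - **(M1)** $\alpha$ preserves $0$, $1$ and $\wedge$;
   - **(M2)** $a\ll c$ implies $\alpha(a^*)^*\ll\alpha(c)$;
   - **(M3)** $I\in\mathcal F$ implies ${\downarrow}\alpha[I]\in\mathcal F'$;
   - **(M4)** $\alpha=\check\alpha$.
3. The class of $\varphi$ consists of all Boolean homomorphisms $\psi\ge\check\varphi$. For every $c$ we have $\check\varphi(c)=\min\{\psi(c):\psi\backsim\varphi\}$.

Call a Gabriel algebra *spatial* if every ideal not in $\mathcal F$ is contained in a prime ideal not in $\mathcal F$. Consider also the condition

- **(Z)** for every ideal $I$, the element $t=\sup r_+I$ satisfies $t\ll t$ and $(r_+I:t)\in\mathcal F$.

**Theorem B.** The following full subcategories of $\mathbf{GA}/{\backsim}$ are dually equivalent to the categories shown, taken with all continuous (localic, bicontinuous) maps.

| Gabriel algebras | Dual category |
|---|---|
| symmetric | regular locales |
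| symmetric and spatial | regular Hausdorff spaces |
| symmetric, with $\mathcal F$ principal | locally compact Hausdorff spaces |
| spatial | pairwise regular $T_0$ bitopological spaces |
| spatial, with (Z) | $T_0$ spaces |

In the third row, the objects, morphisms and congruence are exactly those of $(*)$.

In the second and third rows the Boolean algebra is $\mathrm{RO}(X)$. In the last row it is the regular open algebra of the topology generated by the open and the closed sets of $X$.

For an arbitrary space $X$, let $\mathbb AX$ be $\mathrm{RO}(X)$ with de Vries' relation and the filter of covering ideals, and define morphisms as above. Say that $\varphi:\mathbb AX\to\mathbb AY$ *represents* $f:Y\to X$ if $f^{-1}(a)\subseteq\varphi(a)$ for all $a\in\mathrm{RO}(X)$. For regular Hausdorff spaces this is the correspondence of Theorem B.

**Theorem C.**

1. A space $X$ is regular Hausdorff if and only if, for every regular Hausdorff $Y$, each morphism $\mathbb AX\to\mathbb AY$ represents exactly one continuous map.
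2. Fix a signature of at most $\mathfrak c=2^{\aleph_0}$ relation symbols of finite or countable arity. However the algebras $\mathrm{RO}(X)$ are expanded to this signature, some non-homeomorphic Tychonoff spaces receive isomorphic structures.

*Sikorski's theorem* states that a homomorphism from a subalgebra of a Boolean algebra $C$ to a complete Boolean algebra extends to $C$.

**Theorem D.** Over ZF the following are equivalent:

1. Sikorski's theorem.
2. The functor $\Omega$ is full.
3. The functor $\varphi\mapsto\check\varphi$ from $\mathbf{DBoo}$ to $\mathbf{CLCA}$ is full.
4. Its restriction to de Vries algebras, where all elements are bounded, is full.

Bell [4] proved that the Boolean prime ideal theorem does not imply Sikorski's theorem in ZF. Hence it does not imply [11, Theorem 4.7] either. For related equivalents of Sikorski's theorem, see [1].

The constructions below extend the passage between regular elements and round ideals used in the compact case [5]. Covers on the algebra of regular elements were used for uniform frames and weakly open maps in [3]. The lifting of morphisms rests on a theorem of Monteiro [14], in place of the projective covers used in [11].

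## 2. Preliminaries

In a frame, $x^*$ is the pseudocomplement, and $u\prec x$ means $u^*\vee x=1$. Thus $u\prec x$ implies $u^{**}\prec x$. A frame is *regular* if each $x$ is the join of the elements $u\prec x$. The *regular elements* $a=a^{**}$ of any frame form a complete Boolean algebra, with the same meets and with $\sup S=(\bigvee S)^{**}$. The map $x\mapsto x^{**}$ preserves finite meets.

A *biframe* [2] is a frame $L_0$ with two subframes $L_+,L_-$ that together generate it. Homomorphisms are frame homomorphisms that preserve both subframes. For $u,x\in L_\pm$, write $u\prec_\pm x$ if some $z\in L_\mp$ satisfies $u\wedge z=0$ and $z\vee x=1$. The biframe is *regular* if every $x\in L_\pm$ is the join of the elements $u\prec_\pm x$.

In that case $L_0$ is regular, because $u_\pm\prec_\pm x_\pm$ gives $u_+\wedge u_-\prec x_+\wedge x_-$. Regular frames are the regular biframes with $L_+=L_-=L_0$.

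**Lemma 2.1.** If $h\le g$ are frame homomorphisms with regular domain, then $h=g$.

*Proof.* If $u\prec x$, then $g(u)\wedge h(u^*)=0$ and $h(u^*)\vee h(x)=1$. Hence $g(u)\le h(x)$. Take the join over $u$. ∎

The next lemma is a case of Monteiro's theorem [14]. We include a proof because Theorem D needs it in ZF plus Sikorski's theorem. No other choice principle is used in Sections 2–5.

**Lemma 2.2.** Let $A,D$ be Boolean algebras with $D$ complete, and let $\alpha:A\to D$ preserve $0$, $1$ and $\wedge$. Then there is a Boolean homomorphism $\varphi\ge\alpha$.

*Proof.* We may assume that $D$, and hence $A$, is nontrivial. In the coproduct $A\oplus D$, nonzero $a\in A$ and $d\in D$ have nonzero meet. This is checked on finite subalgebras and needs no choice. Let $K$ be the ideal generated by all elements $a^*\wedge\alpha(a)$.

Suppose that $0\ne d\in D$ and $d\le\bigvee_{i=1}^n(a_i^*\wedge\alpha(a_i))$. Shrinking $d$, we may assume that it is below or disjoint from each $\alpha(a_i)$. Put $a=\bigwedge\{a_i:d\le\alpha(a_i)\}$. Then $d\le\alpha(a)$, so $a\neq0$. The nonzero element $a\wedge d$ is disjoint from every $a_i^*\wedge\alpha(a_i)$, a contradiction.

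Thus $D$ embeds in $(A\oplus D)/K$, and Sikorski's theorem gives a retraction onto $D$. The induced homomorphism $\varphi:A\to D$ satisfies $\varphi(a)^*\wedge\alpha(a)=0$ for all $a$. ∎

## 3. From algebras to biframes

Let $A$ be a Gabriel algebra. For an ideal $I$ put
$$jI=\{a:(I:a)\in\mathcal F\}.$$

**Lemma 3.1.** The map $j$ is a nucleus on the frame of ideals: it is inflationary, idempotent and preserves finite meets. Moreover $jI=A$ if and only if $I\in\mathcal F$, and $\sup jI=\sup I$.

*Proof.* We have $(I:a\vee b)=(I:a)\cap(I:b)$, and $(I:a)=A$ for $a\in I$. So $jI$ is an ideal containing $I$. The identity $(I\cap J:a)=(I:a)\cap(J:a)$ shows that $j$ preserves meets.

Let $a\in jjI$. For every $d$ in the ideal $(jI:a)\in\mathcal F$ we have $((I:a):d)=(I:a\wedge d)\in\mathcal F$. The Gabriel property gives $a\in jI$.

Since $(I:1)=I$, we have $jI=A$ exactly when $I\in\mathcal F$. Finally, if $a\in jI$, then (R0) gives $a=\sup\{a\wedge d:d\in(I:a)\}\le\sup I$. ∎

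The fixed points of $j$ therefore form a frame $N(A)$. Its meets are intersections, its joins are $\bigvee U_i=j(\sum U_i)$, and its bottom is $\{0\}$. The map $\sup:N(A)\to A$ is a frame homomorphism.

For $s\in\{+,-,0\}$ define
$$\Omega_s=\{U\in N(A):U=jr_sU\},\qquad e_s(c)=jr_sc .$$
On $N(A)$ the map $jr_s$ preserves finite meets and lies below the identity. Hence $\Omega_s$ is a subframe. The map $e_s$ preserves finite meets, and $e_s(c)\subseteq{\downarrow}c$. Directly from the definitions,
$$jr_sI=\bigvee_{c\in I}e_s(c),\tag{1}$$
$$e_0(c)=\bigvee\{e_+(c_+)\wedge e_-(c_-):c_+\wedge c_-\le c\}.\tag{2}$$

**Proposition 3.2.** The triple $\Omega A=(\Omega_0,\Omega_+,\Omega_-)$ is a regular biframe, and $e_s(c)\in\Omega_s$. Furthermore,
$$U\le e_s(c)\iff\sup U\le c\qquad(U\in\Omega_s),\tag{3}$$
$$a\ll c\iff e_-(a^*)\vee e_+(c)=1,\qquad\quad I\in\mathcal F\iff\bigvee_{c\in I}e_0(c)=1,\tag{4}$$
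$$e_s(c)=\bigvee_{a\ll_sc}e_s(a).\tag{5}$$

*Proof.* Axiom (R2) says that $r_\pm c\subseteq jr_\pm r_\pm c$. This gives $e_\pm(c)\in\Omega_\pm$ and, by (1), equation (5) for $s=\pm$. Since $r_\pm I\subseteq r_0I$, we have $\Omega_\pm\subseteq\Omega_0$. By (2), $e_0(c)\in\Omega_0$.

Substituting (5) for $s=\pm$ into (2) expresses $e_0(c)$ as a join of elements
$$e_+(a_+)\wedge e_-(a_-)\le e_0(a_+\wedge a_-),\qquad\text{where } a_+\wedge a_-\ll_0c.$$
This proves (5) for $s=0$.

If $U\in\Omega_s$ and $U\subseteq{\downarrow}c$, then $U=jr_sU\subseteq e_s(c)$. This gives (3). Statement (4) follows from (R3), (R1), (1) and Lemma 3.1.

By (1), each $U\in\Omega_s$ equals $\bigvee_{c\in U}e_s(c)$. So (2) shows that $\Omega_+$ and $\Omega_-$ generate $\Omega_0$. If $a\ll_\pm c$, then by (4) the element $e_\mp(a^*)$ witnesses $e_\pm(a)\prec_\pm e_\pm(c)$. Regularity now follows from (5). ∎

## 4. From biframes to algebras

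Let $L$ be a regular biframe, and let $A$ be the Boolean algebra of regular elements of $L_0$. Until the end of Proposition 4.1, $\vee$ and $\bigvee$ denote joins in $L_0$.

Let $i_s(c)$ be the largest element of $L_s$ below $c$. The map $i_s$ preserves finite meets, and $i_0(c)=c$. Define $\mathbb AL=(A,\ll,\mathcal F)$ by
$$a\ll c\iff i_-(a^*)\vee i_+(c)=1,\qquad\quad I\in\mathcal F\iff\bigvee I=1.$$
For $x\in L_0$ let $k(x)=\{a\in A:a\prec x\}$. This is an ideal of $A$, and $\bigvee k(x)=x$ by regularity.

**Proposition 4.1.** The triple $\mathbb AL$ is a Gabriel algebra, and $k:L\to\Omega\mathbb AL$ is an isomorphism of biframes.

*Proof.* The relation $\ll$ is a subordination, by distributivity and because $i_\pm$ preserve finite meets. The set $\mathcal F$ is a filter, because $\bigvee(I\cap J)=\bigvee I\wedge\bigvee J$. If $(J:d)\in\mathcal F$, then $d=\bigvee\{d\wedge b:b\in(J:d)\}\le\bigvee J$. This gives the Gabriel property.

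We first show that
$$r_sc\subseteq k(i_sc),\qquad \bigvee r_sc=i_sc.\tag{6}$$
For $s=\pm$, the relation $a\ll_\pm c$ means $i_\mp(a^*)\vee i_\pm(c)=1$, which gives the inclusion. If $u\prec_\pm i_\pm c$, then $u^{**}\ll_\pm c$. So regularity gives the equality.

For $s=0$, the restriction of $\prec$ to $A$ is a subordination containing $\ll_\pm$, which gives the inclusion. The element $c$ is a join of elements $x_+\wedge x_-$ with $x_\pm\in L_\pm$. Put $c_\pm=x_\pm^{**}$. Then $c_+\wedge c_-\le c$, and
$$x_+\wedge x_-\le\bigvee r_+c_+\wedge\bigvee r_-c_-\le\bigvee r_0c.$$
This proves (6).

Next we show that, for every ideal $I$,
$$jr_sI=k(x),\qquad\text{where }x=\bigvee r_sI=\bigvee_{c\in I}i_sc.\tag{7}$$
Let $a\in jr_sI$. For $d\in(r_sI:a)$, (6) gives $a\wedge d\prec x$, and hence $d\le a^*\vee x$. These elements $d$ have join $1$, so $a\prec x$. Conversely, let $a\prec x$. The ideal $(r_sI:a)$ contains $a^*$ and all of $r_sI$, so its join is $1$. This proves (7).

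Axiom (R0) is clear, and (R1) and (R4) follow from (6). For (R3), put $y=i_-(a^*)\vee i_+(c)$. By (6), the ideal $r_-(a^*)+r_+c$ lies in $k(y)$ and has join $y$. So it belongs to $\mathcal F$ exactly when $a\ll c$.

For (R2), let $u\prec_\pm i_\pm c$. Then $u^{**}\in r_\pm c$ and $u\le i_\pm(u^{**})$. Hence (7), applied to $I=r_\pm c$, gives $jr_\pm r_\pm c=k(i_\pm c)\supseteq r_\pm c$.

Finally, (7) shows that $\Omega_s\subseteq k[L_s]$. Conversely, each $x\in L_s$ is the join of the $u\in L_s$ with $u\prec x$. For these, $u^{**}\in k(x)$ and $u\le i_s(u^{**})$. So (7) gives $jr_sk(x)=k(x)$. Thus $k$ maps $L_s$ onto $\Omega_s$. It is an order embedding because $\bigvee k(x)=x$. ∎

**Proposition 4.2.** For every Gabriel algebra $A$, the map $e_0:A\to\mathbb A\Omega A$ is an isomorphism in $\mathbf{GA}$.

*Proof.* We have $\sup e_0(c)=\sup r_0c=c$. Otherwise (R4), applied to $c\wedge(\sup r_0c)^*$, would give a nonzero member of $r_0c$ disjoint from $\sup r_0c$. Hence $e_0$ is an order embedding.

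For $U,V\in\Omega_0$, we have $U\wedge V=0$ if and only if $\sup V\le(\sup U)^*$. By (3), it follows that $U^*=e_0((\sup U)^*)$. So the regular elements of $\Omega_0$ are exactly the elements $e_0(c)=e_0(c^*)^*$, and $e_0$ is a Boolean isomorphism onto them.

By (3) again, $i_s(e_0(c))=e_s(c)$. Now (4) says that $e_0$ preserves and reflects both $\ll$ and $\mathcal F$. ∎

## 5. Morphisms and the proof of Theorem A

Let $\varphi:A\to A'$ be a morphism. It preserves all three relations $\ll_s$. The map $\varphi_!I={\downarrow}\varphi[I]$ is a homomorphism between the frames of ideals.

Since $\varphi_!(I:a)\subseteq(\varphi_!I:\varphi(a))$, we have $\varphi_!jI\subseteq j'\varphi_!I$, and so $j'\varphi_!j=j'\varphi_!$. Consequently
$$\Omega\varphi(U)=j'\varphi_!U$$
defines a frame homomorphism $N(A)\to N(A')$, functorially in $\varphi$. It maps $\Omega_s$ into $\Omega'_s$, because $\varphi_!r_sI\subseteq r'_s\varphi_!I$. This defines the functor $\Omega$.

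For a biframe homomorphism $h:\Omega A\to\Omega A'$ put
$$\alpha_h(c)=\sup h(e_0(c)).$$
By Lemma 3.1,
$$\alpha_{\Omega\varphi}(c)=\sup\varphi_!r_0c=\check\varphi(c).\tag{8}$$
Since $e_s(c)\le e_0(c)$, statement (3) in $A'$ gives
$$h(e_s(c))\le e'_s(\alpha_h(c)).\tag{9}$$

**Lemma 5.1.** The map $\alpha_h$ satisfies (M1)–(M4). In particular, so does $\check\varphi$ for every morphism $\varphi$.

*Proof.* Each of $e_0$, $h$ and $\sup$ preserves $0$ and finite meets, which gives (M1). If $a\ll c$, then (4) and (9) give
$$e'_-(\alpha_h(a^*))\vee e'_+(\alpha_h(c))=1.$$
By (4), this is (M2). Likewise, $I\in\mathcal F$ gives $\bigvee_{c\in I}e_0'(\alpha_h(c))=1$, which is (M3). Applying the frame homomorphism $\sup\circ\, h$ to (5) gives (M4). ∎

**Lemma 5.2.** Let $\beta:A\to A'$ satisfy (M1)–(M3), and let $\varphi\ge\beta$ be a Boolean homomorphism. Then $\varphi$ is a morphism and $\check\varphi=\check\beta$.

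*Proof.* If $a\ll c$, then
$$\varphi(a)=\varphi(a^*)^*\le\beta(a^*)^*\ll\beta(c)\le\varphi(c).$$
Together with (M3), this shows that $\varphi$ is a morphism. It also shows that $\varphi(a)\le\beta(c)$ when $a\ll_+c$.

If $a\ll_-c$, then (M2) gives $\beta(c)^*\le\beta(a^*)\le\varphi(a)^*$, so again $\varphi(a)\le\beta(c)$. By (M1) and the explicit description of $\ll_0$, the same inequality holds when $a\ll_0c$.

Hence $\check\varphi\le\beta\le\varphi$. Apply the monotone operation $\alpha\mapsto\check\alpha$, which fixes $\check\varphi$ by Lemma 5.1. ∎

**Proposition 5.3.** Let $h:\Omega A\to\Omega A'$ be a biframe homomorphism. A Boolean homomorphism $\varphi:A\to A'$ is a morphism with $\Omega\varphi=h$ if and only if $\varphi\ge\alpha_h$.

*Proof.* If $\Omega\varphi=h$, then $\alpha_h=\check\varphi\le\varphi$ by (8).

Conversely, let $\varphi\ge\alpha_h$. By Lemmas 5.1 and 5.2, $\varphi$ is a morphism. For $U\in\Omega_0$, (9) gives
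$$h(U)=\bigvee_{c\in U}h(e_0(c))\le\bigvee_{c\in U}e'_0(\varphi(c))\le j'\varphi_!U.$$
Thus $h\le\Omega\varphi$, and Lemma 2.1 gives equality. ∎

**Proof of Theorem A.** *Part 1.* Given $h$, Lemma 2.2 provides a Boolean homomorphism $\varphi\ge\alpha_h$. By Proposition 5.3, $\Omega$ is therefore full.

If $\Omega\varphi=\Omega\psi$, then $\check\varphi=\check\psi$ by (8). If $\check\varphi=\check\psi$, then $\psi\ge\alpha_{\Omega\varphi}$, so $\Omega\psi=\Omega\varphi$. Hence $\backsim$ is a congruence, and $\Omega$ induces a fully faithful functor on the quotient. Propositions 4.1 and 4.2 give the remaining assertions.

*Part 2.* By Lemma 5.1, $\check\varphi$ satisfies (M1)–(M4). Conversely, if $\alpha$ satisfies them, Lemmas 2.2 and 5.2 give a morphism $\varphi$ with $\check\varphi=\check\alpha=\alpha$. So the classes correspond bijectively to these maps.

Conditions (M1)–(M3) are preserved by ordinary composition, and $\psi\varphi\ge\check\psi\check\varphi$. Lemma 5.2 therefore gives $(\psi\varphi)\check{\ }=\check\psi\diamond\check\varphi$. Identities are preserved because $\sup r_0c=c$.

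*Part 3.* The first assertion follows from Proposition 5.3 and (8). For the second, fix $c$, put $\alpha=\check\varphi$ and $t=\alpha(c)$, and define
$$\beta(a)=(\alpha(a)\wedge t)\vee(\alpha(a\vee c)\wedge t^*).$$
Checking below $t$ and below $t^*$ separately shows that $\beta$ preserves $0$, $1$ and $\wedge$. Also $\beta\ge\alpha$ and $\beta(c^*)\ge t^*$. By Lemma 2.2 there is a Boolean homomorphism $\psi\ge\beta$. It satisfies $\psi\backsim\varphi$ and $\psi(c)=t$. ∎

## 6. Special cases and the proof of Theorem B

### 6.1 Comparison with local contact algebras

This subsection uses no choice. In the symmetric case we omit the subscripts on $r$.

**Lemma 6.1.** A complete contact algebra with a Gabriel filter is a Gabriel algebra if and only if it satisfies:

- **(G1)** if $a\ll c$ and $I\in\mathcal F$, there is $J\in\mathcal F$ such that for each $d\in J$ some $b\in I$ satisfies $a\wedge d\ll b\ll c$;
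- **(G2)** if $I\in\mathcal F$ and $a\wedge d\ll c$ for all $d\in I$, then $a\ll c$;
- **(G3)** if $c\neq0$, then $a\ll c$ for some $a\ne0$.

*Proof.* Condition (G3) is (R4).

Assume (G1) and (G2). Then (G2) with $a=(\sup I)^*$ and $c=0$ gives (R0). Condition (G1) gives (R1) when $a=c=1$, and (R2) when $I=A$. Every $d\in r(a^*)+rc$ satisfies $a\wedge d\ll c$, so (G2) gives the "if" part of (R3).

For the "only if" part, let $a\ll c$ and take $J$ from (G1) with $I=A$. Let $w\ll d\in J$, and choose $b$ with $a\wedge d\ll b\ll c$. Then
$$w\wedge b^*\ll d\wedge(a\wedge d)^*\le a^*,\qquad w\wedge b\ll c.$$
So $r(a^*)+rc$ contains $rJ\in\mathcal F$.

Conversely, assume (R0)–(R3). For (G1), take $J=(rrc:a)\cap rI$. If $d\in J$, there are $b_1$ and $b_2$ with $a\wedge d\ll b_1\ll c$ and $d\ll b_2\in I$. Then $b=b_1\wedge b_2$ works.

For (G2), put $K=r(a^*)+rc$ and let $w\ll d\in I$. If $x\ll(a\wedge d)^*$, then $w\wedge x\ll a^*$. Hence $(K:w)$ contains $r((a\wedge d)^*)+rc$, which lies in $\mathcal F$ by (R3). This holds for all $w\in rI$, and $rI\in\mathcal F$. The Gabriel property gives $K\in\mathcal F$, so $a\ll c$. ∎

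**Lemma 6.2.** The symmetric Gabriel algebras with principal filter form the category $\mathbf{DBoo}$. Between them, $\backsim$ is the congruence of [11], and the maps satisfying (M1)–(M4) are the $\mathbf{CLCA}$-morphisms.

*Proof.* Every principal filter $\{I:I\supseteq\mathbb B\}$ is a Gabriel filter, because $d\in(J:d)$ implies $d\in J$. For such a filter:

- (G1) says that $a\ll c$ with $a\in\mathbb B$ has an interpolant in $\mathbb B$.
- (G2) says that $a\ll c$ whenever $a\wedge d\ll c$ for all $d\in\mathbb B$.
- The element $a$ in (G3) can then be chosen in $\mathbb B$, since $\sup\mathbb B=1$.

These are the axioms (BC1)–(BC3) of a local contact algebra [11].

Condition (M3) says that each $b'\in\mathbb B'$ is below $\alpha(b)$ for some $b\in\mathbb B$. This is the boundedness condition (CLC4) of [11]. So our morphisms are those of $\mathbf{DBoo}$.

If $\alpha$ preserves $\wedge$ and satisfies (M3), then $\sup\alpha[\mathbb B]=1$. Hence $\alpha(1)=1$ and $\alpha(a)=\sup_{d\in\mathbb B}\alpha(a\wedge d)$. So $\check\alpha$ can be computed using bounded elements only, which is the definition in [11].

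The only remaining difference is that $\mathbf{CLCA}$ requires (M2) just for bounded $a$. Assume this weaker condition, and let $a\ll c$ and $d\in\mathbb B$. Since $\alpha(d)\wedge\alpha((a\wedge d)^*)\le\alpha(a^*)$, we get
$$\alpha(a^*)^*\wedge\alpha(d)\le\alpha((a\wedge d)^*)^*\ll\alpha(c).$$
Now (G2), applied to ${\downarrow}\alpha[\mathbb B]$, gives (M2). ∎

### 6.2 Points

**Lemma 6.3.** The algebra $\mathbb AL$ is spatial if and only if the frame $L_0$ is spatial.

*Proof.* Let $L_0$ be the topology of $X$, and let $I\notin\mathcal F$. Choose $x\notin\bigcup I$. There is a prime ideal $P\supseteq I$ disjoint from the filter $\{a:x\in a\}$. Then $P\notin\mathcal F$.

Conversely, let $\mathbb AL$ be spatial, and let $x\not\le y$ in $L_0$. We must find a prime element $p\ge y$ with $x\not\le p$.

Choose $a\in k(x)$ with $a\not\le y$. Then $a^*\vee y\ne1$, so $k(a^*\vee y)$ lies in a prime ideal $P$ with $p=\bigvee P\neq1$. We have $p\ge a^*\vee y$. Since $a^*\vee x=1$, it follows that $x\not\le p$.

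Also $k(p)\subseteq P$. Indeed, if $b\prec p$ and $b\notin P$, then $b^*\in P$, which forces $p=1$. So $v\wedge w\le p$ implies $k(v)\cap k(w)\subseteq P$. As $P$ is prime, it contains $k(v)$ or $k(w)$. Hence $v\le p$ or $w\le p$, and $p$ is prime. ∎

**Proof of Theorem B.** By Theorem A it suffices to consider the algebras $\mathbb AL$.

*Rows 1 and 2.* If $\ll$ is symmetric, then $\Omega_+=\Omega_-=\Omega_0$. If $L_+=L_-=L_0$, then $\ll$ is the restriction of $\prec$, which is symmetric. This gives row 1. The standard duality between sober spaces and spatial frames restricts to one between regular Hausdorff spaces and spatial regular frames. With Lemma 6.3 this gives row 2.

*Row 3.* A principal filter is spatial, by the prime ideal theorem. In view of Lemma 6.2, it remains to show that a regular Hausdorff space $X$ has principal filter exactly when it is locally compact.

If $X$ is locally compact, the regular open sets with compact closure form a covering ideal contained in every covering ideal.

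Conversely, let $\mathbb B$ be the least covering ideal, and let $\mathcal U$ be any open cover of $X$. The regular open sets whose closures are covered by finitely many members of $\mathcal U$ form an ideal. It covers $X$ by regularity, so it contains $\mathbb B$. Hence every member of $\mathbb B$ has compact closure, and $X$ is locally compact.

*Row 4.* A bitopological space $(X,\tau_+,\tau_-)$ is *pairwise regular* if each $\tau_\pm$-neighbourhood of a point contains a $\tau_\mp$-closed $\tau_\pm$-neighbourhood of it. This says exactly that the biframe $(\tau_+\vee\tau_-,\tau_+,\tau_-)$ is regular.

We call $X$ a $T_0$ bitopological space if $\tau_+\vee\tau_-$ is $T_0$. For pairwise regular $X$ this topology is then regular Hausdorff, hence sober. So biframe homomorphisms correspond to bicontinuous maps, and every regular biframe with spatial $L_0$ arises in this way. Apply Lemma 6.3.

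*Row 5.* As $I$ varies, $x=\bigvee r_+I$ ranges over $L_+$, and $t=x^{**}$. By (7), $(r_+I:t)\in\mathcal F$ means $t\prec x$, that is, $x$ is complemented. In that case $t=x$, and $t\ll t$ means $x^*\in L_-$.

For a bitopological space, (Z) thus says that every $\tau_+$-closed set is $\tau_-$-open. Pairwise regularity makes every $\tau_-$-open set a union of $\tau_+$-closed sets. So $\tau_-$ is the topology generated by the $\tau_+$-closed sets.

Conversely, any topology $\tau_+$, paired with this $\tau_-$, is pairwise regular and satisfies (Z). The pair is $T_0$ exactly when $\tau_+$ is. Between such pairs, bicontinuity is just $\tau_+$-continuity. This is the usual Skula construction; see [13]. ∎

## 7. Proof of Theorem C

*Part 1.* Let $X$ and $Y$ be regular Hausdorff, and let $h$ correspond to a continuous map $f:Y\to X$. Then $\alpha_h(a)=\operatorname{int}\overline{f^{-1}(a)}$. So $\varphi$ represents $f$ exactly when $\varphi\ge\alpha_h$, that is, when $\Omega\varphi=h$. This proves the "only if" part.

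For the converse we use the classical construction of the Iliadis absolute [15]. Let $N_x$ be the filter of regular open neighbourhoods of $x\in X$.

Suppose that distinct points $x,y$ have no disjoint neighbourhoods. Then some ultrafilter of $\mathrm{RO}(X)$ contains $N_x\cup N_y$. Its characteristic function is a morphism to the algebra of the one-point space, and it represents both $x$ and $y$. This contradicts uniqueness, so $X$ is Hausdorff.

Let $S$ be the Stone space of $\mathrm{RO}(X)$, with basic clopen sets $\hat a$. Let $Y\subseteq S$ consist of the ultrafilters $u$ that contain some $N_x$. The point $x=q(u)$ is unique, because $X$ is Hausdorff.

The map $a\mapsto\hat a\cap Y$ is a Boolean homomorphism with clopen values, and it sends covers to covers. So it is a morphism $\mathbb AX\to\mathbb AY$. If it represents $f$, then $N_{f(u)}\subseteq u$ for all $u$, so $f=q$. Hence $q$ is continuous.

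Now let $x\in U$ with $U$ open, and write $q^{-1}(U)=O\cap Y$ with $O$ open in $S$. Since $\bigcap_{a\in N_x}\hat a=q^{-1}(x)\subseteq O$, compactness gives $a\in N_x$ with $\hat a\subseteq O$. For $y\in\overline a$, some ultrafilter contains $N_y\cup\{a\}$. It lies in $O\cap Y$, so $y\in U$. Thus $x\in a\subseteq\overline a\subseteq U$, and $X$ is regular.

*Part 2.* There are $2^{2^{\mathfrak c}}$ spaces $X$ with $\omega\subseteq X\subseteq\beta\omega$, and each has $\mathrm{RO}(X)\cong\mathcal P(\omega)$. A homeomorphism between two of them permutes the set $\omega$ of isolated points, and agrees with the extension of that permutation to $\beta\omega$. So each homeomorphism class contains at most $\mathfrak c$ of these spaces, and there are $2^{2^{\mathfrak c}}$ classes. But $\mathcal P(\omega)$ has at most $(2^{\mathfrak c})^{\mathfrak c}=2^{\mathfrak c}$ expansions to the given signature. ∎

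## 8. Proof of Theorem D

Sections 2–5 and 6.1 use no choice beyond Sikorski's theorem in Lemma 2.2. So statement 1 implies statements 2 and 3, and clearly 3 implies 4. We show that each of 2 and 4 implies 1. Note that Lemma 5.1 and equation (8) do not depend on Lemma 2.2.

Let $B$ be a subalgebra of $C$, and let $g:B\to D$ be a homomorphism with $D$ complete. Let $C_1\subseteq C^\omega$ be the algebra of eventually constant sequences. Let $B_1$ be the subalgebra of sequences whose eventual value lies in $B$. Define $g_1:B_1\to D$ by applying $g$ to the eventual value.

The algebra $B_1$ contains all finitely supported sequences, so it is dense in $C_1$. Hence it is dense in the MacNeille completion $A$ of $C_1$, which exists in ZF. On $A$ put
$$a\ll c\iff a\le b\le c\text{ for some }b\in B_1 .$$
Then $(A,\ll,\{A\})$ and $(D,\le,\{D\})$ are symmetric and satisfy (G1)–(G3). They are de Vries algebras.

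For both algebras $j$ is the identity. So $\Omega D$ is the frame of ideals of $D$, and $U\mapsto U\cap B_1$ identifies $\Omega A$ with the frame of ideals of $B_1$. Therefore
$$h(U)={\downarrow}g_1[U\cap B_1]$$
is a frame homomorphism $\Omega A\to\Omega D$, and $\alpha_h(b)=g_1(b)$ for $b\in B_1$. By Lemmas 5.1 and 6.2, $\alpha_h$ is a $\mathbf{CLCA}$-morphism.

Either statement 2 or statement 4 now gives a Boolean homomorphism $\varphi:A\to D$ with $\check\varphi=\alpha_h$. In particular $\varphi(b)\ge g_1(b)$ for all $b\in B_1$. Applying this to $b^*$ as well shows that $\varphi$ extends $g_1$. Restricting $\varphi$ to the constant sequences gives an extension of $g$ to $C$. ∎
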